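\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Eavg}{\mathcal{E}_{\mathrm{avg}}}
\newcommand{\Emax}{\mathcal{E}_{\max}}

\begin{document}
\title{Approximated Coded Computing of Arbitrary Functions:\\ The Optimal Error and Recovery Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we characterize the limits of straggler-resistant approximate computation for arbitrary functions. A master node wants the values of a function $f$ at $K$ Gaussian inputs. Each of $N$ worker nodes receives one linear combination of the inputs and may apply any function to it. The master decodes linearly from an arbitrary set of $L$ workers. Let $T(D)$ be the mean-square error of the best approximation of $f$ by a polynomial of degree at most $D$. For every square-integrable $f$, in every dimension, we show that the optimal average error is $\Theta\big(\frac{N-L}{N}\big)\,T\big(\Theta(L/K)\big)$, with absolute constants, once the number of stragglers exceeds a constant times the number that replication can handle. Hence the recovery threshold is governed by $K$ times the approximate degree of $f$. For large $N$ we find the leading constant in the converse, which is $1/2$. For holomorphic functions of complex inputs we give a scheme that attains it, with half the threshold of Lagrange coded computing. Finally, we show that the converses remain true for arbitrary nonlinear decoders when $f$ is a wide one-hidden-layer network and the workers return a bounded number of bits.
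\end{abstract}

\section{Introduction}
Large computations are spread over many machines, and their running time is often set by the slowest ones, called \emph{stragglers}~\cite{tail}. Replicating the tasks is an expensive remedy. If $K$ tasks are replicated over $N$ workers, the loss of about $N/K$ workers can erase a task. Coding does much better for algebraic tasks~\cite{speed,entangle,matdot}. Its main figure of merit is the \emph{recovery threshold}, the number of responses that always suffices for decoding. In~\cite{lcc}, \emph{Lagrange coded computing} (LCC) is introduced to evaluate a polynomial of degree $D$ at $K$ inputs with threshold $D(K-1)+1$, however large $N$ is. It is also shown there that the better of LCC and replication is optimal, provided that the function is multilinear, the encoding is linear, the workers evaluate that same function, and recovery is exact.

Many applications need only an approximate result. In~\cite{oversketch,codedsketch}, sketching is used to exploit this for matrix multiplication; see~\cite{survey} for a survey. In~\cite{jeong}, it is shown that an arbitrarily small error nearly halves the threshold of MatDot codes. Jahani-Nezhad and Maddah-Ali close their paper on CodedSketch~\cite{codedsketch} by asking for a treatment of more general functions. Two approaches have been followed since. The first replaces the function by a polynomial and applies LCC~\cite{cpml}. The second lets the workers evaluate the function itself, and encodes and decodes with rational interpolants~\cite{bacc,borah} or smoothing splines~\cite{letcc,gcc}. These works give upper bounds on the error. We are not aware of a converse for non-polynomial functions, or of a converse that allows the workers to compute something other than the target function. So it has remained open whether polynomials are only a convenient tool or the true limit of coded computing.

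In this paper, we show that they are the limit for linear encoding and decoding, which covers the schemes of~\cite{lcc,bacc,letcc}. The result holds for each function separately, and not only for a worst-case function in a class. With $L$ responses, coding recovers the part of $f$ of degree up to about $L/K$. The remaining part can essentially be protected only by replication.

The converse rests on a random walk. The component of $f$ of degree $k$ corresponds to a tensor with $k$ factors. We test these factors one at a time, and each test may eliminate a group of about $K$ workers. The probability that $k$ tests eliminate all the responding workers is a lower bound on the fraction of this component that the master loses. Grouping linear forms so that no group spans the target is a known idea. It appears in the Cauchy--Schwarz complexity of Green and Tao~\cite{greentao} and in the theory of ridge functions~\cite{pinkus}. Its direct use, through one difference operator for each group, loses a factor that is exponential in the number of groups. The random walk avoids this loss, which is what makes the bounds match.

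\textit{Notation}: We write $[n]=\{1,\dots,n\}$ and $[a:b]=\{a,\dots,b\}$. The field $\F$ is $\R$ or $\C$, and $\mathbf e_1,\dots,\mathbf e_K$ is the standard basis of $\F^K$. Norms of vectors and tensors are Euclidean, and $P_H$ is the orthogonal projection onto a subspace $H$. For a random variable $Y$, $\|Y\|_p=(\E\|Y\|^p)^{1/p}$.

\section{Problem Formulation, Notation and Preliminaries}
\subsection{Preliminaries}
Let $\boldsymbol\xi$ be a standard Gaussian vector in $\F^n$, circularly symmetric if $\F=\C$. We use the following standard facts.

\begin{fact}[Hermite expansion \cite{janson,bargmann}]\label{fact:chaos}
Let $\Phi:\F^n\to\F^q$ satisfy $\|\Phi(\boldsymbol\xi)\|_2<\infty$. If $\F=\R$, let $\Phi_k$ be its projection onto the span of the Hermite polynomials of total degree $k$. If $\F=\C$, let $\Phi_k$ be its projection onto the holomorphic homogeneous polynomials of degree $k$.
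\begin{enumerate}
\item The $\Phi_k$ are mutually orthogonal. They sum to $\Phi$ in mean square if $\F=\R$, or if $\Phi$ is entire.
\item $\Phi_k$ is identified, linearly and isometrically, with a symmetric tensor $\hat\Phi_k\in(\F^n)^{\otimes k}\otimes\F^q$, called its \emph{kernel}. The identification commutes with isometric embeddings.
\item If $\Phi(\boldsymbol\xi)$ is a function of the linear forms $\mathbf v^T\boldsymbol\xi$, with $\mathbf v$ in a subspace $V$, then $\hat\Phi_k\in V^{\otimes k}\otimes\F^q$.
\end{enumerate}
\end{fact}

\begin{fact}[Hoeffding--Azuma inequality \cite{hoeffding}]\label{fact:azuma}
If $Y_1,\dots,Y_k\in[0,c]$ and $\E[Y_l\mid Y_1,\dots,Y_{l-1}]\ge\mu$ for all $l$, then $\Pp[\sum_lY_l\le k\mu-t]\le e^{-2t^2/(kc^2)}$ for all $t\ge0$.
\end{fact}

Throughout, the target function $f:\F^d\to\F^q$ is square-integrable for the standard Gaussian measure. If $\F=\R$, it is otherwise arbitrary. If $\F=\C$, it is entire.

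\begin{definition}[Tail and approximate degree]
Let $w_k=\|\hat f_k\|^2$. For real $D\ge0$, put
\begin{equation}
f_{\le D}=\sum_{k\le D}f_k,\qquad T(D)=\sum_{k>D}w_k .
\end{equation}
Thus $f_{\le D}$ is the best approximation of $f$ by a polynomial of degree at most $D$, and $T(D)$ is its mean-square error. The \emph{approximate degree} $\deg_\epsilon(f)$ is the least integer $D\ge0$ with $T(D)\le\epsilon$.
\end{definition}

\subsection{Problem Formulation}
The master node holds $K\ge2$ independent standard Gaussian vectors $\mathbf x_1,\dots,\mathbf x_K\in\F^d$ and wants $f(\mathbf x_1),\dots,f(\mathbf x_K)$. There are $N$ worker nodes. A \emph{scheme} has three parts.
\begin{enumerate}
\item \emph{Encoding.} Worker $j$ receives $\tilde{\mathbf x}_j=\sum_{i=1}^K g_{j,i}\mathbf x_i$, where $\mathbf g_j=(g_{j,1},\dots,g_{j,K})\in\F^K$ is fixed.
\item \emph{Computation.} Worker $j$ returns an arbitrary square-integrable vector-valued function of $\tilde{\mathbf x}_j$. There is no limit on the complexity of this function or on the length of its output.
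\item \emph{Decoding.} The master hears from a set $\cS\subseteq[N]$ of $L\ge1$ workers. It forms an estimate $\mathbf z_i$ of each $f(\mathbf x_i)$ by an affine map of their outputs. This map may depend on $\cS$ and $i$.
\end{enumerate}
All three parts may be designed for the given $f$. The number of stragglers is $s=N-L$. Let $\err_i(\cS)=\E\|\mathbf z_i-f(\mathbf x_i)\|^2$.

\begin{definition}
The optimal average error and the optimal worst-input error are
\begin{equation}
\Eavg(N,L)=\inf\ \max_{|\cS|=L}\ \frac1K\sum_{i=1}^K\err_i(\cS),\qquad
\Emax(N,L)=\inf\ \max_{|\cS|=L}\ \max_{i\in[K]}\ \err_i(\cS),
\end{equation}
where the infima are over all schemes. The \emph{optimum recovery threshold} $L^*(\epsilon)$ is the least $L$ such that $\Emax(N,L)\le\epsilon$ for every $N\ge L$.
\end{definition}

\begin{remark}
The set $\cS$ is the worst one for the given code, as is usual for recovery thresholds. This is essential. If the stragglers were independent of a random code, random replication would give a small error for every $f$.
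\end{remark}

\section{Main Results}
The first theorem determines the optimal error of every function up to absolute constants.

\begin{theorem}\label{th1}
Let $N\ge K$ and $s=N-L$. If $s<\lfloor N/K\rfloor$, both optimal errors are zero. If $s\ge256L/K$, then
\begin{align}
\frac{s}{1024N}\,T\Big(\frac{512L}{K}\Big)\ &\le\ \Eavg(N,L)\ \le\ \frac{4s}{N}\,T\Big(\frac{L}{4K}\Big),\label{eq:avg}\\
\frac12\,T\Big(\frac{512L}{K}\Big)\ &\le\ \Emax(N,L)\ \le\ T\Big(\frac LK\Big).\label{eq:max}
\end{align}
The upper bounds hold for all $s$.
\end{theorem}

The upper bounds combine known tools and are proved in Subsection~\ref{sec:general}. The lower bounds are proved in Subsection~\ref{sec:conv1}. We have not optimized the constants. Taking $N$ large in \eqref{eq:max}, and using LCC for $f_{\le D}$ with $D=\deg_\epsilon(f)$, gives the following.

\begin{corollary}
For every $f$ and $\epsilon>0$,
\begin{equation}
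\frac{K\deg_{2\epsilon}(f)}{512}\ \le\ L^*(\epsilon)\ \le\ (K-1)\deg_\epsilon(f)+1 .
\end{equation}
\end{corollary}

\begin{remark}
A ReLU unit $\max\{\mathbf a^T\mathbf x,0\}$ with $\|\mathbf a\|=1$ has $T(D)=\Theta(D^{-3/2})$. For $L\ge K$ and $s\ge 256L/K$, its optimal average error is therefore $\Theta\big(\frac sN(K/L)^{3/2}\big)$. Its optimum recovery threshold is $\Theta(K\epsilon^{-2/3})$ as $\epsilon\to0$. A linear classifier $\operatorname{sign}(\mathbf a^T\mathbf x)$ has $T(D)=\Theta(D^{-1/2})$, and its threshold is $\Theta(K\epsilon^{-2})$. No choice of interpolation nodes, rational functions or splines can improve these orders.
\end{remark}

\begin{remark}
The set $\cS$ and the affected inputs in our converse depend only on the vectors $\mathbf g_j$. So the converse extends, by conditioning, to inputs of the form $\mathbf x_i=\mathbf a_i+\varrho\boldsymbol\xi_i$. Here $\varrho>0$, the $\mathbf a_i$ have an arbitrary common distribution, and the $\boldsymbol\xi_i$ are independent standard Gaussians, independent of the $\mathbf a_i$. The tail $T$ is then replaced by the expected tail of $\boldsymbol\xi\mapsto f(\mathbf a_1+\varrho\boldsymbol\xi)$.
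\end{remark}

The second theorem identifies the leading constant.

\begin{theorem}\label{th2}
Let $D=2L/(K-1)$ and $0<\eta<1$.
\begin{enumerate}
\item For $\F=\R$ or $\C$, there is $N_0=N_0(K,L)$ such that for all $N\ge N_0$,
\begin{equation}\label{eq:sharplow}
\Emax(N,L)\ \ge\ \big(1-e^{-\eta^2D/4}\big)\,T\big((1+\eta)D\big).
\end{equation}
\item For $\F=\C$ and all $N\ge L$,
\begin{equation}\label{eq:sharpup}
\Emax(N,L)\ \le\ T\big((1-\eta)D\big)+e^{-\eta^2D/2}\,T(0).
\end{equation}
The workers in this scheme evaluate $f$ itself.
\end{enumerate}
\end{theorem}

Part 1 is proved in Subsection~\ref{sec:conv2} and Part 2 in Subsection~\ref{sec:half}.

\begin{corollary}\label{cor:half}
Suppose that $T(D)\sim cD^{-\alpha}$ for some $c,\alpha>0$, and let $\epsilon\to0$. Then
\begin{equation}
L^*(\epsilon)\ \ge\ \big(\tfrac12-o(1)\big)(K-1)\deg_\epsilon(f),
\end{equation}
with equality if $\F=\C$. Likewise, if $f$ is a complex homogeneous polynomial of degree $k$ with $w_k=1$, and $\epsilon\in(0,1)$ is fixed, then $L^*(\epsilon)=(\frac12+o(1))(K-1)k$ as $k\to\infty$.
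\end{corollary}

\begin{proof}
Take $\eta=D^{-1/3}$ in Theorem~\ref{th2}. In the first case both bounds are $(1+o(1))T(D)$. In the second, they tend to $1$ and to $0$ when $D/k$ tends to a positive limit below and above $1$, respectively. Finally, a scheme that works with $L$ responses also works with more.
\end{proof}

Without a limit on the download, a nonlinear decoder could collect the inputs and evaluate $f$ itself. The last theorem shows that, with such a limit, nonlinear decoding need not help.

\begin{theorem}\label{th3}
Let $\F=\R$, let $\sigma:\R\to\R$ be square-integrable with mean zero for the Gaussian measure, and let
\begin{equation}
f^{(d)}(\mathbf x)=\frac1{\sqrt d}\sum_{c=1}^d\sigma(x_c).
\end{equation}
Fix $K,N,L$ and $b$. Let each worker return a $b$-bit message that is an arbitrary function of $\tilde{\mathbf x}_j$, and let the decoder be arbitrary. Then the lower limits of the optimal errors as $d\to\infty$ satisfy the lower bounds of Theorems~\ref{th1} and~\ref{th2}, under the same conditions on $N$, where $T$ is the tail of $\sigma$.
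\end{theorem}

The proof of Theorem~\ref{th3} is in the Appendix.

\section{The Proposed Schemes}
\subsection{Motivating Example}
Let $\F=\C$, $K=2$ and $f(x)=x^k$. Put $y_0=(x_1+x_2)/\sqrt2$ and $y_1=(x_1-x_2)/\sqrt2$, which are again independent Gaussians. The polynomial $u(z)=(y_0+y_1z)/\sqrt2$ has $u(1)=x_1$ and $u(-1)=x_2$, and
\begin{equation}
f(u(z))=2^{-k/2}\sum_{\nu=0}^k\binom k\nu y_0^{k-\nu}y_1^\nu z^\nu .
\end{equation}
LCC recovers all $k+1$ coefficients. However, the coefficients are orthogonal, and the $\nu$th one carries only a fraction $2^{-k}\binom k\nu$ of the energy. So the first $k/2+O(\sqrt k)$ coefficients give a good estimate at $z=\pm1$. Any $L$ evaluations near $z=0$ nearly determine the first $L$ coefficients. For $k=100$, any $66$ workers give a relative mean-square error below $1\%$, while LCC waits for $101$.

\subsection{General Design}\label{sec:general}
Choose distinct $\beta_1,\dots,\beta_K\in\F$ and distinct $\alpha_1,\dots,\alpha_N\in\F$. Let $\mathbf u(z)$ be the polynomial of degree less than $K$ with $\mathbf u(\beta_i)=\mathbf x_i$. The scheme has two integer parameters, $r\ge0$ and $D\ge0$.
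\begin{itemize}
\item \textit{\textbf{Step 1:}} The master sends each input, uncoded, to $r$ workers. Each of the other $N-rK$ workers receives its own value $\mathbf u(\alpha_j)$.
\item \textit{\textbf{Step 2:}} The uncoded workers evaluate $f$. The coded workers evaluate $f_{\le D}$.
\item \textit{\textbf{Step 3:}} From any $D(K-1)+1$ coded responses, the master interpolates $f_{\le D}(\mathbf u(z))$, as in~\cite{lcc}. If $D=0$, this is a known constant and no response is needed.
\item \textit{\textbf{Step 4:}} If a copy of $f(\mathbf x_i)$ has arrived, the master outputs it. Otherwise it outputs $f_{\le D}(\mathbf u(\beta_i))=f_{\le D}(\mathbf x_i)$.
\end{itemize}
Step 3 succeeds whenever $DK$ coded workers respond. In that case each input has error either $0$ or $T(D)$. If $r\ge1$, at most $s/r$ inputs lose all their copies.

\begin{proof}[\textbf{Proof of the upper bounds in Theorem~\ref{th1}}]
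If $s<\lfloor N/K\rfloor$, take $r=\lfloor N/K\rfloor$ and $D=0$. No input loses all its copies.

Taking $r=0$ and $D=\lfloor L/K\rfloor$ gives the upper bound in \eqref{eq:max}. It also gives the upper bound in \eqref{eq:avg} when $s\ge N/4$. So assume $s<N/4$.

If $N\ge2K$, take $r=\lfloor N/(2K)\rfloor\ge N/(4K)$ and $D=\lfloor N/(4K)\rfloor$. There are at least $N/2$ coded workers, and at least $N/4\ge DK$ of them respond. The average error is at most $\frac{s}{rK}T(D)\le\frac{4s}{N}T(\frac L{4K})$.

If $K\le N<2K$, take $r=1$ and $D=0$. The average error is at most $\frac sKT(0)\le\frac{2s}NT(\frac{L}{4K})$, since $L<4K$.
\end{proof}

\subsection{Halving the Threshold}\label{sec:half}
Now let $\F=\C$. We place the data at roots of unity, as in~\cite{analog}, and we cluster the evaluation points near zero, as in~\cite{jeong}.
\begin{itemize}
\item \textit{\textbf{Step 1:}} Let $\beta_1,\dots,\beta_K$ be the $K$th roots of unity, and let $|\alpha_j|\le\rho<1$. Worker $j$ receives $\mathbf u(\alpha_j)$.
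\item \textit{\textbf{Step 2:}} Worker $j$ returns $f(\mathbf u(\alpha_j))$.
\item \textit{\textbf{Step 3:}} The master fits the polynomial of degree less than $L$ through the $L$ responses, and outputs its value at each $\beta_i$.
\end{itemize}

\begin{proof}[\textbf{Proof of Theorem~\ref{th2}, Part 2}]
We have $\mathbf u(z)=K^{-1/2}\sum_{m=0}^{K-1}\mathbf y_mz^m$, where $\mathbf y_m=K^{-1/2}\sum_i\beta_i^{-m}\mathbf x_i$. The $\mathbf y_m$ are independent standard Gaussians. Write $f_k(\mathbf u(z))=\sum_\nu F_{k,\nu}z^\nu$. Let $\mathbf b_0,\dots,\mathbf b_{K-1}$ be the orthonormal basis of $\C^K$ that corresponds to the $\mathbf y_m$. The kernel of $F_{k,\nu}$ is
\begin{equation}
K^{-k/2}\sum_{m_1+\dots+m_k=\nu}\mathbf b_{m_1}\otimes\dots\otimes\mathbf b_{m_k}\otimes\hat f_k .
\end{equation}
Hence the $F_{k,\nu}$ are mutually orthogonal, and $\|F_{k,\nu}\|_2^2=w_k\Pp[U_1+\dots+U_k=\nu]$, where the $U_l$ are independent and uniform on $[0:K-1]$. For $|z|\le1$, it follows that $f(\mathbf u(z))=\sum_{k,\nu}F_{k,\nu}z^\nu$ in mean square.

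Interpolation at the points $\alpha_j$, $j\in\cS$, reproduces $z^\nu$ for $\nu<L$. For $\nu\ge L$, its error is
\begin{equation}
h_{\nu-L}\big(z,(\alpha_j)_{j\in\cS}\big)\prod_{j\in\cS}(z-\alpha_j),
\end{equation}
where $h_n$ is the complete homogeneous symmetric polynomial of degree $n$. For $|z|=1$, the first factor has modulus at most $(1-\rho)^{-L}$, and the product has modulus at most $(1+\rho)^L$. By orthogonality,
\begin{equation}
\err_i(\cS)\le\Big(\frac{1+\rho}{1-\rho}\Big)^{2L}\sum_{k\ge1}w_k\,\Pp[U_1+\dots+U_k\ge L].
\end{equation}
For $k\le(1-\eta)D$, Fact~\ref{fact:azuma} applied to $K-1-U_l$ bounds this probability by $e^{-(D-k)^2/(2k)}\le e^{-\eta^2D/2}$. For larger $k$ we bound it by $1$. Letting $\rho\to0$ proves \eqref{eq:sharpup}.
\end{proof}

\subsection{Complexity Analysis}
\textbf{Encoding and Decoding Complexity:} Once the interpolation coefficients are known, encoding takes $O(NKd)$ operations and decoding takes $O(KLq)$.

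\textbf{Computational Complexity at Each Worker Node:} Each worker evaluates $f$ or $f_{\le D}$ once. In general, $f_{\le D}$ may cost more than $f$. For a real network $\sum_hv_h\sigma(\mathbf a_h^T\mathbf x)$ with unit vectors $\mathbf a_h$, it is the same network with $\sigma$ replaced by $\sigma_{\le D}$.

\textbf{Communication Load:} Each worker receives $d$ numbers and returns $q$ numbers.

\begin{remark}
Like LCC over $\R$ or $\C$, these schemes assume exact arithmetic, and their interpolation step can be badly conditioned~\cite{fahim,rotation}. The converses below hold regardless of the precision.
\end{remark}

\section{The Converse}
\subsection{Motivating Example}
Let $K=L=2$, $\mathbf g_1=(1,1)/\sqrt2$ and $\mathbf g_2=(1,-1)/\sqrt2$. In degree $k$, the master must approximate $\mathbf e_1^{\otimes k}$ by a combination of $\mathbf g_1^{\otimes k}$ and $\mathbf g_2^{\otimes k}$.

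Split the first factor of $\mathbf e_1^{\otimes k}$ into its parts parallel and orthogonal to $\mathbf g_1$. Each part has half of the energy, and the orthogonal part is invisible to worker 1. On the orthogonal part, we test the next factor against $\mathbf g_2$. On the parallel part, we test the next factor against $\mathbf g_1$ again. After two successful tests, the remaining piece is invisible to both workers. The total energy of such pieces is the probability of at least two heads in $k$ fair coin tosses, namely $1-(k+1)2^{-k}$. So the master loses almost all of each high-degree component, whatever the workers compute.

\subsection{A Random Walk Bound}
Fix $\cS$ and $i$. Order the workers of $\cS$, and call their encoding vectors $\mathbf g_1,\dots,\mathbf g_L$. A \emph{test system} assigns to each $a\in[0:L-1]$ an orthogonal decomposition
\begin{equation}
\F^K=\bigoplus_{m=0}^{K+L}H_{a,m},\qquad H_{a,m}\perp\mathbf g_j\ \text{ for all } j\in[L] \text{ with } a<j\le a+m .
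\end{equation}
Some of the subspaces may be zero. For $a\ge L$, put $H_{a,0}=\F^K$ and let the other subspaces be zero. Consider the walk that starts at $0$ and moves from $a$ to $a+m$ with probability $\|P_{H_{a,m}}\mathbf e_i\|^2$. Let $\pi_k$ be the probability that its position after $k$ steps is at least $L$.

\begin{lemma}\label{lem:walk}
For every scheme and every test system, $\err_i(\cS)\ge\sum_{k\ge1}w_k\pi_k$.
\end{lemma}

\begin{proof}
For a word $\mathbf m=(m_1,\dots,m_k)$, put $a_l=m_1+\dots+m_l$ and $a_0=0$. Define
\begin{equation}
H_{\mathbf m}=H_{a_0,m_1}\otimes H_{a_1,m_2}\otimes\dots\otimes H_{a_{k-1},m_k}.
\end{equation}
Two different words give orthogonal subspaces, as we see at the first letter in which they differ. Let $\Pi_k$ be the projection onto the sum of the $H_{\mathbf m}$ with $a_k\ge L$. Then
\begin{equation}\label{eq:psi}
\psi_k\triangleq\Pi_k\mathbf e_i^{\otimes k}=\sum_{\mathbf m:\,a_k\ge L}\ \bigotimes_{l=1}^kP_{H_{a_{l-1},m_l}}\mathbf e_i,\qquad \|\psi_k\|^2=\pi_k .
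\end{equation}
If $a_k\ge L$, every $j\in[L]$ satisfies $a_{l-1}<j\le a_l$ for some $l$. The $l$th factor of $H_{\mathbf m}$ is then orthogonal to $\mathbf g_j$. Hence $\Pi_k\mathbf g_j^{\otimes k}=0$ for all $j\in[L]$.

View the $K$ inputs as one Gaussian vector in $\F^K\otimes\F^d$. The estimate $\mathbf z_i$ is a sum of $L$ square-integrable functions, one of each $\tilde{\mathbf x}_j$. By Fact~\ref{fact:chaos}, after reordering the tensor factors, the degree-$k$ kernel of $f(\mathbf x_i)-\mathbf z_i$ is
\begin{equation}
\mathbf e_i^{\otimes k}\otimes\hat f_k-\sum_{j=1}^L\mathbf g_j^{\otimes k}\otimes A_{j,k}
\end{equation}
for some tensors $A_{j,k}$. The projection $\Pi_k\otimes I$ maps this kernel to $\psi_k\otimes\hat f_k$. So its squared norm is at least $\pi_kw_k$. Summing over $k$ completes the proof.
\end{proof}

\subsection{The Converse for Any Number of Workers}\label{sec:conv1}
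Call a set of workers \emph{$i$-safe} if the span $W$ of their encoding vectors satisfies $\|P_W\mathbf e_i\|^2\le1/2$. A subset of an $i$-safe set is $i$-safe. Since $\sum_i\|P_W\mathbf e_i\|^2=\dim W$, a set of $m\ge1$ workers is unsafe for fewer than $2m$ indices $i$.

\begin{lemma}\label{lem:blocks}
If $\cS$ is a disjoint union of at most $B$ sets that are $i$-safe, then it has a test system with $\pi_k\ge1/2$ for all $k>2B-2$.
\end{lemma}

\begin{proof}
List the nonempty sets one after another. Suppose that a set of size $m$ with span $W$ occupies positions $a+1,\dots,a+m$. Put $H_{a,0}=W$ and $H_{a,m}=W^\perp$. The walk never visits the other positions below $L$, and there we put $H_{a,0}=\F^K$. Until it reaches $L$, the walk passes the next set with probability at least $1/2$ at each step. So $\pi_k$ is at least the probability of $B$ or more heads in $k$ fair tosses. This is at least $1/2$ for $k\ge2B-1$.
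\end{proof}

The next lemma shows that deleting a number of workers proportional to $n/K$ leaves a similar number of safe sets.

\begin{lemma}\label{lem:partition}
Let $K\ge256$, and consider any $n$ workers. For at least $K/2$ indices $i$, there is a set $\mathcal R_i$ of at most $128n/K$ of these workers such that the others form at most $128n/K+1$ disjoint $i$-safe sets.
\end{lemma}

\begin{proof}
Let $m=\lfloor K/16\rfloor\ge K/32$. A set of at most $m$ workers is unsafe for at most $K/8$ indices. This proves the lemma if $n\le m$, so assume $n>m$. By Markov's inequality, there are at least $K/2$ indices $i$ for which a uniformly random $m$-subset is unsafe with probability at most $1/4$. Fix such an $i$.

Put the workers in uniformly random order. For $\tau\in[0:n-m]$, let $M_\tau$ be the conditional probability, given the first $\tau$ workers, that the last $m$ form an unsafe set. This is a nonnegative martingale with $M_0\le1/4$. By Doob's maximal inequality,
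\begin{equation}\label{eq:doob}
\Pp\big[\max_\tau M_\tau>1/2\big]\le1/2 .
\end{equation}

We read the workers in rounds. Let $\tau$ be the number read so far. If $\tau>n-m$ or $M_\tau>1/2$, we stop. Otherwise we start a round and read workers one by one, until one of the following happens.
\begin{itemize}
\item The workers read in this round form an unsafe set. We put the last one in $\mathcal R_i$, and the earlier ones form a safe set.
\item The workers read in this round form a safe set of size $m$. We call such a round \emph{full}.
\end{itemize}
Given the first $\tau$ workers, the next $m$ have the same distribution as the last $m$. So a round is full with conditional probability $1-M_\tau\ge1/2$. There are at most $n/m$ full rounds, so the number $J$ of rounds satisfies $\E J\le2n/m$. Hence $\Pp[J>4n/m]<1/2$.

Together with \eqref{eq:doob}, this gives an order with $J\le4n/m\le128n/K$ and $M_\tau\le1/2$ for all $\tau$. For this order, we stop only when fewer than $m$ workers are unread. Moreover $M_{n-m}\in\{0,1\}$, so $M_{n-m}=0$ and the last $m$ workers form a safe set. The unread workers therefore form one more safe set. Each round contributes at most one safe set and at most one element of $\mathcal R_i$.
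\end{proof}

\begin{proof}[\textbf{Proof of the lower bounds in Theorem~\ref{th1}}]
Assume $s\ge256L/K$. We find a set $\cS$ of $L$ workers and a nonempty set $\mathcal I\subseteq[K]$ with two properties:
\begin{enumerate}
\item $|\mathcal I|\ge sK/(512N)$;
\item for each $i\in\mathcal I$, the set $\cS$ is a disjoint union of at most $256L/K+1$ sets that are $i$-safe.
\end{enumerate}

First let $K\ge256$. Put $s'=\min\{s,L\}$, so that $s'\ge256L/K$. Apply Lemma~\ref{lem:partition} to any $n=L+s'\le2L$ workers. Let $\mathcal I$ consist of $\lfloor s'K/(256L)\rfloor$ of the indices that it provides. This number lies between $1$ and $K/2$, and it is at least $s'K/(512L)\ge sK/(512N)$. Each $\mathcal R_i$ has at most $256L/K$ elements, so the union of the $\mathcal R_i$ over $i\in\mathcal I$ has at most $s'$ elements. Let $\cS$ consist of $L$ of the $n$ workers outside this union.

Now let $K<256$. Then $s>L$, so we can consider $2L$ workers. A single worker is unsafe for at most one index. So for some $i$, at most $2L/K\le L$ of these workers are unsafe. Let $\cS$ consist of $L$ safe ones, regarded as $L\le256L/K$ singletons, and let $\mathcal I=\{i\}$.

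In both cases, Lemmas~\ref{lem:walk} and~\ref{lem:blocks} give $\err_i(\cS)\ge\frac12T(512L/K)$ for every $i\in\mathcal I$. This proves the lower bound in \eqref{eq:max}. Averaging over $i\in[K]$ proves the lower bound in \eqref{eq:avg}.
\end{proof}

\subsection{The Leading Constant}\label{sec:conv2}
\begin{proof}[\textbf{Proof of Theorem~\ref{th2}, Part 1}]
For each tuple $j_1<\dots<j_{K-1}$ of workers, fix an orthonormal basis $\mathbf v_0,\dots,\mathbf v_{K-1}$ of $\F^K$ such that $\mathbf g_{j_m}\in\operatorname{span}\{\mathbf v_0,\dots,\mathbf v_{m-1}\}$ for $m\in[K-1]$. Such a basis is obtained by the Gram--Schmidt process, inserting an arbitrary new direction whenever a vector is dependent on the directions already chosen. Then $\mathbf v_m$ is orthogonal to $\mathbf g_{j_1},\dots,\mathbf g_{j_m}$. Put
\begin{equation}
\mu_i=\sum_{m=0}^{K-1}m\,|\langle\mathbf e_i,\mathbf v_m\rangle|^2 .
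\end{equation}
Since $\sum_i\mu_i=K(K-1)/2$, some $i$ has $\mu_i\ge(K-1)/2$. Color the tuple with one such $i$.

By Ramsey's theorem~\cite{ramsey}, if $N\ge N_0(K,L)$, there are $L+K-2$ workers all of whose $(K-1)$-tuples have the same color $i$. Number these workers in increasing order, and let $\cS$ consist of the first $L$. For $a\in[0:L-1]$, let $H_{a,m}$ be the line spanned by $\mathbf v_m$ in the basis of the tuple $(a+1,\dots,a+K-1)$. This is a test system.

Before the walk reaches $L$, its steps lie in $[0,K-1]$ and have conditional mean at least $(K-1)/2$. Replace all later steps by $K-1$, which does not change $\pi_k$. Since $L=D(K-1)/2$, Fact~\ref{fact:azuma} gives
\begin{equation}
1-\pi_k\le e^{-(k-D)^2/(2k)}\qquad\text{for }k>D .
\end{equation}
For $k>(1+\eta)D$, the right side is at most $e^{-\eta^2D/4}$. Lemma~\ref{lem:walk} now gives \eqref{eq:sharplow}.
\end{proof}

\section{Conclusion}
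In this paper, we showed that the error and the recovery threshold of linear coded computing are governed, for every function, by how well polynomials approximate that function. Lagrange coding of the best polynomial approximation, combined with replication, is optimal up to absolute constants. For holomorphic functions of complex inputs, the threshold can be halved in the regimes of Corollary~\ref{cor:half}, and no further.

Several questions remain. For real inputs, we only place the leading constant between $1/2$ and $1$. Our proof of the sharp converse needs a very large $N_0$, although Theorem~\ref{th1} gives the right order for linearly many workers. Finally, we have not treated encoders that are nonlinear or that mix the coordinates of the inputs.

\appendix[Proof of Theorem~\ref{th3}]
Write $\sigma=\sum_{k\ge1}\hat\sigma_kH_k$ in the orthonormal Hermite basis, so that $w_k=\hat\sigma_k^2$ for every $d$. The sets $\cS$, the indices $i$ and the test systems of Subsections~\ref{sec:conv1} and~\ref{sec:conv2} depend only on the encoding vectors. So it is enough to prove, for each fixed $k_0$, that every test system satisfies
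\begin{equation}\label{eq:goal}
\err_i(\cS)\ge A-o(1),\qquad A\triangleq\sum_{k=1}^{k_0}w_k\pi_k,
\end{equation}
uniformly over the schemes as $d\to\infty$. We then let $k_0\to\infty$. Below, $C$ denotes constants that depend only on $K,L,b,k_0$ and $\sigma$.

\textit{Step 1: a witness.} Let $\boldsymbol\xi_c\in\R^K$ collect the $c$th coordinates of the $K$ inputs. For $\psi\in(\R^K)^{\otimes k}$, let $\mathsf H[\psi]$ be the polynomial on $\R^K$ whose kernel is the symmetrization of $\psi$. Explicitly, $\sqrt{k!}\,\mathsf H[\boldsymbol\ell_1\otimes\dots\otimes\boldsymbol\ell_k](\boldsymbol\xi)$ is the coefficient of $t_1\cdots t_k$ in
\begin{equation}\label{eq:wick}
\exp\big(\boldsymbol\ell^T\boldsymbol\xi-\|\boldsymbol\ell\|^2/2\big),\qquad \boldsymbol\ell=\textstyle\sum_lt_l\boldsymbol\ell_l .
\end{equation}
With $\psi_k$ as in \eqref{eq:psi}, put
\begin{equation}
R=\frac1{\sqrt d}\sum_{c=1}^d\sum_{k=1}^{k_0}\hat\sigma_k\,\mathsf H[\psi_k](\boldsymbol\xi_c).
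\end{equation}
Then $\E[Rf^{(d)}(\mathbf x_i)]=A$ and $\|R\|_2^2\le A$. Also $\|R\|_4\le C$, because $R$ is a normalized sum of independent centered polynomials with bounded fourth moments.

\textit{Step 2: correlation with the messages.} Let $\mathsf M$ be the tuple of messages from $\cS$. We claim that for every value $\mathsf m$,
\begin{equation}\label{eq:corr}
\big|\E[R\,\mathbf 1\{\mathsf M=\mathsf m\}]\big|\le Cd^{-1/4}.
\end{equation}
By \eqref{eq:psi}, each $\psi_k$ is a sum of at most $C$ tensors $\boldsymbol\ell_1\otimes\dots\otimes\boldsymbol\ell_k$. In each of them $\|\boldsymbol\ell_l\|\le1$, and every $\mathbf g_j$, $j\in\cS$, is orthogonal to some $\boldsymbol\ell_l$. It suffices to treat one such tensor. Realize the inputs as
\begin{equation}
\boldsymbol\xi_c=\boldsymbol\zeta_c+\frac1{\sqrt k}\sum_{l=1}^ky_{l,c}\,\boldsymbol\ell_l .
\end{equation}
Here the $y_{l,c}$ are standard Gaussians, the $\boldsymbol\zeta_c$ are centered Gaussians with covariance $I-\frac1k\sum_l\boldsymbol\ell_l\boldsymbol\ell_l^T\succeq0$, and all are independent. The conditional expectation of $\exp(\sum_lt_ly_{l,c}-\sum_lt_l^2/2)$ given $\boldsymbol\xi_c$ is \eqref{eq:wick} with each $\boldsymbol\ell_l$ divided by $\sqrt k$. Comparing coefficients gives
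\begin{equation}
\E\Big[\prod_ly_{l,c}\ \Big|\ \boldsymbol\xi_c\Big]=k^{-k/2}\sqrt{k!}\;\mathsf H[\boldsymbol\ell_1\otimes\dots\otimes\boldsymbol\ell_k](\boldsymbol\xi_c).
\end{equation}
So it suffices to bound $\E[G\,\mathbf 1\{\mathsf M=\mathsf m\}]$, where
\begin{equation}
G(\mathbf y_1,\dots,\mathbf y_k)=\frac1{\sqrt d}\sum_{c=1}^d\prod_{l=1}^ky_{l,c},\qquad \mathbf y_l=(y_{l,c})_{c\in[d]} .
\end{equation}

If $\mathbf g_j\perp\boldsymbol\ell_l$, the message of worker $j$ does not depend on $\mathbf y_l$. Hence, for fixed $\boldsymbol\zeta_1,\dots,\boldsymbol\zeta_d$, the indicator is a product of $k$ functions with values in $\{0,1\}$, the $l$th of which does not depend on $\mathbf y_l$. We now use the argument of Babai, Nisan and Szegedy~\cite{bns}. Applying the Cauchy--Schwarz inequality once for each $l$ removes these functions and gives
\begin{equation}
\big|\E[G\,\mathbf 1\{\mathsf M=\mathsf m\}]\big|^{2^k}\le\E\prod_{\omega\in\{0,1\}^k}G(\mathbf y_1^{\omega_1},\dots,\mathbf y_k^{\omega_k}),
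\end{equation}
where $\mathbf y_l^0$ and $\mathbf y_l^1$ are independent copies of $\mathbf y_l$.

Expand the right side as a sum over maps $c:\{0,1\}^k\to[d]$. Each term is at most $Cd^{-2^{k-1}}$. A term is zero unless every fiber of $c$ meets every half-cube $\{\omega_l=0\}$ and $\{\omega_l=1\}$ in an even number of points. Such a fiber has even size. It cannot have size two, because two distinct points are separated by a half-cube. So every nonempty fiber has at least four points, and there are at most $Cd^{2^{k-2}}$ nonzero terms. The right side is therefore at most $Cd^{-2^{k-2}}$, which proves \eqref{eq:corr}.

\textit{Step 3: conclusion.} There are at most $2^{bL}$ values of $\mathsf M$. So $\bar R=\E[R\mid\mathsf M]$ satisfies $\|\bar R\|_1\le Cd^{-1/4}$ and $\|\bar R\|_4\le C$. By H\"older's inequality, $\|\bar R\|_2\le\|\bar R\|_1^{1/3}\|\bar R\|_4^{2/3}\to0$. The best decoder is $z=\E[f^{(d)}(\mathbf x_i)\mid\mathsf M]$, and $\|z\|_2\le\|\sigma\|_2$. Thus $\E[Rz]=\E[\bar Rz]\to0$, and
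\begin{equation}
A-o(1)=\E\big[R\,(f^{(d)}(\mathbf x_i)-z)\big]\le\sqrt{A\cdot\err_i(\cS)} .
\end{equation}
Since $A\le\|\sigma\|_2^2$, this implies \eqref{eq:goal}. \hfill$\square$

\end{document}
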